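\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\ep{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\id{\mathrm{id}}
\def\TV{\mathrm{TV}}
\def\tmix{t_{\mathrm{mix}}}
\def\Ent{\mathsf{H}}
\def\KL{\mathsf{D}}
\def\BB{\mathcal{B}}
\def\VV{\mathcal{V}}
\def\mn{\medskip\noindent}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\slack}{slack}

\begin{document}

\title{Cutoff for random walks on nilpotent groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on a finite nilpotent group $G$ as the number $k$ of its generators diverges. When $G$ is the free group of rank $k$ in a fixed non-abelian nilpotent variety of finite exponent, we prove that the walk has total variation cutoff at time $\log|G|/\log k$, the earliest time that counting allows. In particular, the natural walk on the Burnside group of exponent three mixes at time $(1+o(1))k^3\log 3/(6\log k)$. Stong's spectral gap estimate gives an upper bound of order $k^4$.

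More generally, we find the cutoff time for every group of step $L$ with $\log|G|\ge k^{L-o(1)}$, provided the orders of its $k$ generators divide an integer $q$ with $q^L=k^{o(1)}$. This time is determined by the densest quotient of $G$ that can be obtained by deleting generators. All results hold for both directed and undirected walks.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Objectives of Paper}

Let $G$ be a finite nilpotent group with generators $s_1,\dots,s_k$, and let $X=(X_t)_{t\ge0}$ be the random walk that is multiplied at rate $1$ by a uniformly chosen $s_a^{\pm1}$. Our subject is the total variation mixing time of $X$ as $k\to\infty$, with the step of $G$ and the orders of the generators bounded or slowly growing. The generators are given to us, and are not random.

One jump carries at most $\log(2k)$ units of entropy, so the walk needs time at least about $\log|G|/\log k$ to mix. We show that for the free groups of nilpotent varieties this bound is attained: almost no entropy is lost until the group is full. For a much larger class of groups we show that the only obstruction to mixing is the same counting bound, applied in the quotients where some of the generators are set equal to the identity.

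\subsubsection{Motivations}\ 

\mn
\textit{The Burnside group of exponent three.}
The largest group $B(k,3)$ with $k$ generators that satisfies the law $g^3=\id$ has order $3^{k+\binom k2+\binom k3}$, and it has step $3$ when $k\ge3$ \cite{LW}. Its natural random walk is a classical example of a walk on a nilpotent group with many generators. Stong \cite{Stong} proved in 1995 that its spectral gap has order $1/k$. Together with the counting bound, this gives
\[
k^3/\log k\ \lesssim\ \tmix\ \lesssim\ k^4 .
\]
As far as we know, the order of the mixing time has remained undetermined since then. The same is true for the free groups of step $2$ and odd prime exponent.

\mn
\textit{Mixing that is not governed by the abelianization.}
When there are few generators compared with $\log|G/[G,G]|$, the walk mixes essentially as soon as its projection to $G/[G,G]$ does \cite{HHS}. Groups such as $B(k,3)$ lie at the other extreme. Their abelianization mixes in time of order $k\log k$, while almost all of their entropy is in the centre. One has to understand how quickly the order of the letters in a random word fills the centre.

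\mn
\textit{Failure of the $\ell^2$ bound.}
For these groups the $\ell^2$ mixing time exceeds the total variation mixing time by a factor of order at least $\log k$; see Remark \ref{rem:l2}. Thus the usual upper bound in terms of eigenvalues would give the wrong order even if the whole spectrum were known.

\subsubsection{Objectives}\ 

\mn
\textbf{(i) Find the mixing time of relatively free nilpotent groups.} We want the leading constant, and cutoff, for $B(k,3)$ and for the free groups of every other non-abelian nilpotent variety of finite exponent.

\mn
\textbf{(ii) Give an argument that needs no symmetry and no normal form.} The argument should apply to a nilpotent group with arbitrary relations, and should identify the feature of the group that sets the mixing time.

\subsection{Definitions and Notation}

We write $G=\gamma_1(G)\ge\gamma_2(G)\ge\cdots$ for the lower central series. The group has \emph{step} at most $L$ if $\gamma_{L+1}(G)=\{\id\}$. Iterated commutators are left-normed.

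\mn
\textbf{Assumptions.} In all that follows, $G=\langle s_1,\dots,s_k\rangle$ has step at most $L$ and $s_a^q=\id$ for every $a\in[k]$. Here $L,q\ge2$ are integers. Such a group is finite. The list of generators may be redundant.

\mn
\textbf{The random walk.} Put $\Sigma=\{\pm1\}$ for the \emph{undirected} walk and $\Sigma=\{1\}$ for the \emph{directed} walk. Every statement below holds for both. A \emph{letter} is a pair $(a,\sigma)\in[k]\times\Sigma$. It has \emph{label} $a$, \emph{sign} $\sigma$ and \emph{value} $s_a^\sigma$. The value of a word is the product of the values of its letters, and a \emph{random word} has independent uniform letters. The walk starts at $X_0=\id$, and at rate $1$ it is multiplied on the right by the value of a uniform letter. With $\pi_H$ denoting the uniform law on a finite group $H$, set
\[
d_{\TV}(t):=\|\P(X_t\in\cdot)-\pi_G\|_{\TV},\qquad \tmix(\ep):=\inf\{t:d_{\TV}(t)\le\ep\}.
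\]
A sequence of walks has \emph{cutoff} at time $t_*$ if $\tmix(\ep)/t_*\to1$ for every fixed $\ep\in(0,1)$.

\begin{definition}\label{def:time}
For $R\subseteq[k]$, let $G_R$ be the quotient of $G$ by the normal closure of $\{s_a:a\notin R\}$. Define
\[
\rho:=\max_{\emptyset\ne R\subseteq[k]}\frac{\log|G_R|}{|R|},\qquad t_*:=\frac{k\rho}{\log k}.
\]
\end{definition}

The projection of the walk to $G_R$ only feels the letters with label in $R$, which arrive at rate $|R|/k$. So $t_*$ is the largest of the counting bounds supplied by the groups $G_R$.

\mn
\textbf{Notation.} Logarithms are natural, and asymptotic statements refer to $k\to\infty$. We write $\Ent$ for Shannon entropy and $\KL(\cdot\|\cdot)$ for relative entropy. The projection to $G_R$ of a measure $\mu$ is $\mu_R$, and $\pi_R:=\pi_{G_R}$. An element of $G$ and its image in a quotient are denoted by the same symbol.

\subsection{Overview of Main Results}

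\subsubsection{Cutoff for Relatively Free Groups}

A \emph{variety} is the class of all groups that satisfy a given set of laws. Its free group of rank $k$ is its largest member with $k$ given generators.

\begin{theorem}\label{thm:free}
Fix a variety $\VV$ of finite exponent whose members are nilpotent, and suppose that their largest step is $L\ge2$. Let $F_k$ be its free group of rank $k$, with the free generators. Then $\log|F_k|\asymp k^L$, and for every fixed $\ep\in(0,1)$,
\[
\tmix(\ep)=\Big(1+O\Big(\frac{\log\log k}{\log k}\Big)\Big)\frac{\log|F_k|}{\log k}.
\]
In particular, the walk on $B(k,3)$ has cutoff at time $\dfrac{k^3\log3}{6\log k}$.
\end{theorem}

The theorem also determines the typical distance in the Cayley graph.

\begin{corollary}\label{cor:distance}
In the setting of Theorem \ref{thm:free}, all but $o(|F_k|)$ elements of $F_k$ have word length $(1+o(1))\log|F_k|/\log k$.
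\end{corollary}

\subsubsection{General Nilpotent Groups: the Densest Quotient}

When $L$ and $q$ are fixed, we always have $\log|G|\lesssim k^L$. Our second result covers every group for which this bound is sharp up to a factor $k^{o(1)}$. It also lets $L$ and $q$ grow.

\begin{theorem}\label{thm:general}
Suppose that
\[
\omega:=(\log k)^2\max\Big\{q^L,\ \frac{k^L}{\log|G|}\Big\}
\]
satisfies $\omega=k^{o(1)}$. Then the walk has cutoff at time $t_*$. More precisely, for every fixed $\ep\in(0,1)$,
\[
\tmix(\ep)=\Big(1+O\Big(\frac{\log\omega}{\log k}\Big)\Big)t_*.
\]
\end{theorem}

The maximum over $R$ in Definition \ref{def:time} is needed. For example, the group $B(k/2,3)\times\ZZ_3^{k/2}$ with its $k$ standard generators has $t_*=(2+o(1))\log|G|/\log k$.

Both theorems rest on the following bound, which makes no assumption on $|G|$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $k_0$ such that the following holds. If $k\ge k_0$ and
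\begin{equation}\label{eq:omega}
q^L\log k\le\omega\le k^{1/1000},
\end{equation}
then $d_{\TV}(t)\le e^{-\sqrt k}$ for all
\[
t\ge\frac{k\rho}{\log k-360\log\omega}+\frac{k^L}{\omega}.
\]
\end{theorem}

\begin{remark}
The numerical constants are not optimized. We do not determine the mixing time when $q$ is a fixed power of $k$, or when $\log|G|$ is smaller than $k^L$ by a fixed power of $k$.
\end{remark}

\subsubsection{Our Methodology}\ 

\mn
\textbf{(i) Reading the order of the letters from the group.} Let $W$ be a random element of $G$, and multiply it by a random word of length $\ell$ slightly smaller than $k$. The entropy grows by about $\ell\log k$ if the word can nearly be recovered from the product. Almost all of the entropy of such a word lies in the order of its letters. We reveal which letters occur, and we reveal the positions of a sparse set of them, called markers. To locate another letter, with label $x$, we pass to a quotient in which only this letter and the markers survive. Its position among the markers then selects a conjugate of $s_x$. We show that this conjugate can be approximately identified whenever $W$ is far from uniform along the normal closure of $s_x$. In that case we call $x$ active.

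\mn
\textbf{(ii) An inequality that makes almost all labels active.} For an arbitrary $W$ a positive fraction of the labels may be inactive, and this would spoil the leading constant. We therefore propagate an entropy inequality over all quotients $G_R$ and all changes of measure at once (Definition \ref{def:spread}). Whenever this inequality is close to an equality, almost every label in $R$ is active, since otherwise we could violate it by deleting inactive labels.

\mn
\textbf{(iii) From nearly full entropy to total variation.} The spectral gap alone is too small to remove the remaining entropy deficit in time. We split the irreducible representations into two classes. In the first, deleting a few generators lowers the step, and the representation factors through a quotient that has already mixed. In the second, many commutators on disjoint sets of generators act nontrivially, which gives a much larger gap.

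\subsection{Historic Overview}

\subsubsection{Random Walks on Nilpotent Groups}

Diaconis and Saloff-Coste \cite{DSC} showed that when the step and the number of generators are bounded, the mixing time is comparable to the squared diameter and there is no cutoff. See \cite{SC} for a survey. Hermon, Huang and Salez \cite{HHS} allow a growing number of generators and reduce the question of cutoff to the abelianization. Their degree condition fails for the groups of Theorem \ref{thm:free}.

For random generators, cutoff was proved by Hermon and Olesker-Taylor \cite{HOT} for unitriangular matrix groups, and by Hermon and Huang \cite{HH} for nilpotent groups of bounded rank and step. Zhu \cite{Zhu} proved it for all finite groups when $k\ge C\log|G|$ and $\log k\ll\log|G|$. These arguments average over the choice of generators, which we cannot do.

Reordering the letters of a word to produce randomness in the commutator subgroup is a technique used by Diaconis and Hough \cite{DH} and in \cite{HOT,HH}. In particular, \cite{HH} exploits the relative order of the generators that occur exactly once, as we do within each short word. Bounding the collision probability of two copies of the walk one layer at a time, as in Section \ref{sec:quotients}, also appears in \cite{HOT,HH}. Lemma \ref{lem:gap} is a form of an estimate of Ershov, Jaikin-Zapirain and Kassabov \cite{EJK}. We include a short proof by passing to the tensor square, a device used by Varj\'u \cite{Varju} for compact groups.

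\subsubsection{Entropy and Cutoff}

It is common to prove cutoff by first showing that the walk is spread over a set of nearly full logarithmic size, and then applying a spectral bound to a truncated density; see \cite{BLPS,Salez}. Our proof has this overall shape. Definition \ref{def:spread} is a variational form of a bound on R\'enyi divergence, of the kind that goes back to Ahlswede and G\'acs \cite{AG}. In Section \ref{sec:forms} we count biased multilinear forms through their restrictions. This is in the spirit of the weight estimates for Reed--Muller codes of Kaufman, Lovett and Porat \cite{KLP}.

\section{Preliminaries}

In this section and in the proof of Theorem \ref{thm:upper} we assume \eqref{eq:omega}, and we take $k$ larger than an absolute constant. Since $\omega\ge4\log k$, the parameter $\omega$ is then large as well. We will often use the consequences
\[
q^2\le\omega,\qquad 2^L\log k\le\omega,\qquad L^2\log q\le\omega .
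\]

\subsection{Normal Closures of Generators}

\begin{lemma}\label{lem:size}
Let $H$ be a quotient of $G_R$, let $x\in R$, and let $N$ be the normal closure of $s_x$ in $H$. Put $N_0:=N$ and $N_{i+1}:=[N_i,H]$.
\begin{enumerate}
\item[(i)] We have $N_L=\{\id\}$. Each $N_i/N_{i+1}$ is abelian of exponent dividing $q$, and is generated by the commutators $[s_x,s_{a_1},\dots,s_{a_i}]$ with $a_1,\dots,a_i\in R$.
\item[(ii)] We have $\log|N|\le\omega|R|^{L-1}$. Both $\log|N/N_{L-1}|$ and $\log|[N,N]|$ are at most $\omega k^{L-2}$.
\item[(iii)] We have $\log|G_R|\le\omega|R|^L$. In particular $\rho\le\omega k^{L-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim holds because $N_i\le\gamma_{i+1}(H)$. The group $N_0/N_1$ is generated by $s_x$. The commutator induces a bilinear map $N_i/N_{i+1}\times H/[H,H]\to N_{i+1}/N_{i+2}$ whose image generates the target. Now use induction on $i$.

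(ii) By (i), $\log|N_i/N_{i+1}|\le|R|^i\log q$. Summing over $i$ gives the first two bounds. For the third, let $A_n:=\prod_{i+j=n}[N_i,N_j]$. This is a decreasing chain with $A_0=[N,N]$ and $A_{L-1}\le\gamma_{L+1}(H)=\{\id\}$. The three subgroup lemma gives $[A_n,H]\le A_{n+1}$. Hence for $i+j=n$ the commutator induces a bilinear map
\[
N_i/N_{i+1}\times N_j/N_{j+1}\to A_n/A_{n+1},
\]
and the images of these maps generate $A_n/A_{n+1}$. By (i), $\log|A_n/A_{n+1}|\le(n+1)k^n\log q$. Sum over $n\le L-2$.

(iii) Delete the labels of $R$ one at a time and apply (ii).
\end{proof}

\subsection{A Spectral Estimate}

\begin{lemma}\label{lem:gap}
Let $H$ be a finite group of step at most $L$, generated by a list $T$ of elements whose orders divide $q$. In a unitary representation of $H$ with no nonzero invariant vector, every vector $\xi$ satisfies
\[
\sum_{h\in T}\|h\xi-\xi\|^2\ge\omega^{-3}\|\xi\|^2.
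\]
\end{lemma}

\begin{proof}
We show by induction on $i\ge1$ that for groups of step at most $i$ the inequality holds with the constant $c_i:=4^{3-i}q^{-2}$. This suffices, since $c_L\ge\omega^{-3}$. We may assume that the representation is irreducible and that $\|\xi\|=1$.

If the dimension is one, some $h\in T$ acts by a nontrivial $q$-th root of unity, so $\|h\xi-\xi\|\ge2\sin(\pi/q)\ge4/q$. This covers the case $i=1$.

If the dimension $n$ is at least two, let $H$ act by conjugation on the traceless matrices, with the Hilbert--Schmidt norm. By Schur's lemma this action has no nonzero invariant vector and is trivial on the centre of $H$. It therefore factors through a group of step at most $i-1$. Let $P$ be the orthogonal projection onto $\mathbb C\xi$. Then $\|P-I/n\|^2=1-1/n\ge1/2$, and
\[
\|hPh^{-1}-P\|^2=2-2|\langle h\xi,\xi\rangle|^2\le2\|h\xi-\xi\|^2 .
\]
The induction hypothesis applied to $P-I/n$ gives $2\sum_{h\in T}\|h\xi-\xi\|^2\ge c_{i-1}/2$, as required.
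\end{proof}

We use the lemma as follows. Consider a walk that applies each $h\in T$ at rate $1/k$, with a uniform sign from $\Sigma$. Let $\xi_t$ be a vector in a unitary representation, evolving under the semigroup of this walk or under its adjoint. Since $2\operatorname{Re}\langle h^{\pm1}\xi-\xi,\xi\rangle=-\|h\xi-\xi\|^2$, we have
\begin{equation}\label{eq:decay}
\frac{d}{dt}\|\xi_t\|^2=-\frac1k\sum_{h\in T}\|h\xi_t-\xi_t\|^2 .
\end{equation}

\subsection{Facts on Entropy}

We use the chain rule, the data processing inequality and Pinsker's inequality freely. Let $W$ have law $\nu$, let $J$ be a function of $W$, and let $\nu^A$ be the law of $W$ given $J=A$. For every probability measure $\mu$,
\begin{equation}\label{eq:partition}
\sum_A\P(J=A)\,\KL(\nu^A\|\mu)=\KL(\nu\|\mu)+\Ent(J).
\end{equation}

Next, let $V$ be a random vector with $n$ coordinates, each of which is either blank or one of at most $a$ symbols. If the expected number of non-blank coordinates is at most $u$, where $0<u\le na$, then
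\begin{equation}\label{eq:sparse}
\Ent(V)\le u\log(ena/u).
\end{equation}
When the expectation equals $u$, this follows from subadditivity and concavity of entropy. The general case follows because the right side increases with $u$ on $(0,na]$.

Finally, let $N$ be a normal subgroup of a finite group $H$, let $\nu$ be a probability measure on $H$, and let $\bar\nu$ be its projection to $H/N$. The \emph{deficiency of $\nu$ along $N$} is
\begin{equation}\label{eq:def}
\df_N(\nu):=\KL(\nu\|\nu*\pi_N)=\Ent(\nu*\pi_N)-\Ent(\nu)=\KL(\nu\|\pi_H)-\KL(\bar\nu\|\pi_{H/N}).
\end{equation}
It lies between $0$ and $\log|N|$.

\begin{lemma}\label{lem:def}
Let $N$ and $N'$ be normal subgroups of $H$.
\begin{enumerate}
\item[(i)] $\df_{NN'}(\nu)\le\df_N(\nu)+\df_{N'}(\nu)$.
\item[(ii)] $\df_N(\nu)\le\KL(\nu\|\varphi*\pi_N)$ for every probability measure $\varphi$ on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
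Since $\pi_{NN'}=\pi_N*\pi_{N'}=\pi_{N'}*\pi_N$, we have
\[
\df_{NN'}(\nu)=\df_N(\nu)+\KL(\nu*\pi_N\|\nu*\pi_{N'}*\pi_N).
\]
The last term is at most $\df_{N'}(\nu)$ by data processing, which proves (i). Part (ii) follows from the identity $\KL(\nu\|\varphi*\pi_N)=\df_N(\nu)+\KL(\nu*\pi_N\|\varphi*\pi_N)$.
\end{proof}

\section{Cutoff at the Counting Bound}

In this section we prove the lower bound and reduce the upper bound to two propositions. We then deduce Theorems \ref{thm:free} and \ref{thm:general}. The two propositions are proved in Sections \ref{sec:block} and \ref{sec:finish}.

\subsection{Lower Bound on Mixing Time}

\begin{lemma}\label{lem:lower}
If $\rho\ge\sqrt k$, then $d_{\TV}\big((1-4/\log k)t_*\big)\to1$.
\end{lemma}

\begin{proof}
Let $R$ attain the maximum in Definition \ref{def:time}. Put $\delta:=1/\log k$ and $n:=\log|G_R|/\log(3k)$. At time $t:=(1-2\delta)k\rho/\log(3k)$, the number of letters used so far with label in $R$ is Poisson with mean $(1-2\delta)n$. By Chebyshev's inequality it exceeds $(1-\delta)n$ with probability at most $1/(\delta^2n)=o(1)$. Words of length at most $(1-\delta)n$ take at most $(3k)^{(1-\delta)n}=|G_R|^{1-\delta}=o(|G_R|)$ values in $G_R$. Hence $d_{\TV}(t)\to1$. Finally, $t\ge(1-4/\log k)t_*$.
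\end{proof}

\subsection{Upper Bound on Mixing Time}

The following parameters are fixed for the proof of Theorem \ref{thm:upper}:
\begin{gather*}
K:=\omega^{12},\qquad \lambda_0:=\frac{k^{L-1}}{K},\qquad \kappa:=\Big\lceil\frac{k}{K^3}\Big\rceil,\\
b:=\lceil\log k\rceil,\qquad m:=\Big\lceil\frac{k}{bK^8}\Big\rceil,\qquad \ell:=mb,\qquad \theta:=\frac\ell k(\log k-30\log K).
\end{gather*}
Since $K\le k^{0.012}$, we have
\begin{equation}\label{eq:params}
\frac k{K^8}\le\ell\le\frac{2k}{K^8},\qquad 2\le\kappa\le\frac{2k}{K^3}\le\lambda_0,\qquad 0<\theta\le\frac{\lambda_0}2,\qquad \omega k^{L-2}\le\frac{\lambda_0}{8}.
\end{equation}

\begin{definition}\label{def:spread}
A probability measure $\mu$ on $G$ is \emph{$\lambda$-spread} if, for every $R\subseteq[k]$ and every probability measure $\nu$ on $G_R$,
\[
\KL(\nu\|\pi_R)\le\kappa\,\KL(\nu\|\mu_R)+\lambda|R| .
\]
\end{definition}

Every measure is $\rho$-spread, because $\KL(\nu\|\pi_R)\le\log|G_R|\le\rho|R|$. Our main estimate says that $\lambda$ falls by almost $(\log k)/k$ with each letter.

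\begin{prop}\label{prop:block}
Let $\mu$ be $\lambda$-spread, where $\lambda\ge\lambda_0$. Let $\mu^+$ be the law of a sample from $\mu$ multiplied on the right by the value of an independent random word of length $\ell$. Then $\mu^+$ is $(\lambda-\theta)$-spread.
\end{prop}

The second estimate says that a walk which avoids very small sets will soon be mixed.

\begin{prop}\label{prop:finish}
Let $t_1\ge k^L/(2\omega)$. Suppose that
\begin{equation}\label{eq:smallsets}
\P(X_{t_1}\in A)\le2e^{-k}\quad\text{for all }A\subseteq G\text{ with }\pi_G(A)\le e^{-2k\lambda_0}.
\end{equation}
Then $d_{\TV}\big(t_1+k^L/(2\omega)\big)\le e^{-\sqrt k}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:upper} given Propositions \ref{prop:block} and \ref{prop:finish}]
By Proposition \ref{prop:block} and induction on $i$, the value of a random word of length $i\ell$ has a law that is $\max\{\rho-i\theta,\lambda_0\}$-spread. So the law $\mu$ for the length $n_0:=\ell\lceil\rho/\theta\rceil$ is $\lambda_0$-spread.

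Let $\pi_G(A)\le e^{-2k\lambda_0}$ and $\mu(A)>0$. Taking $R=[k]$ and $\nu=\mu(\cdot\mid A)$ in Definition \ref{def:spread} gives
\[
2k\lambda_0\le\KL(\nu\|\pi_G)\le\kappa\log\frac1{\mu(A)}+k\lambda_0 .
\]
As $\kappa\le\lambda_0$, it follows that $\mu(A)\le e^{-k}$. The same bound holds for every right translate of $A$, and hence for the value of a random word of any length at least $n_0$.

Now put
\[
t_1:=\frac{k\rho}{\log k-360\log\omega}+\frac{k^L}{2\omega}=\frac{\ell\rho}{\theta}+\frac{k^L}{2\omega}.
\]
Then $t_1-n_0\ge k^L/(4\omega)$, and $t_1\le2\omega k^L$ by Lemma \ref{lem:size}(iii). By the Poisson tail bound, the walk makes fewer than $n_0$ jumps by time $t_1$ with probability at most
\[
\exp\Big(-\frac{(t_1-n_0)^2}{2t_1}\Big)\le\exp\Big(-\frac{k^L}{64\omega^3}\Big)\le e^{-k}.
\]
Thus \eqref{eq:smallsets} holds. The theorem follows from Proposition \ref{prop:finish} and the monotonicity of $d_{\TV}$.
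\end{proof}

\subsection{Proofs of Theorems \ref{thm:free} and \ref{thm:general}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The given $\omega$ satisfies \eqref{eq:omega} for large $k$. Taking $R=[k]$ shows that $k\rho\ge\log|G|$, so
\[
\frac{k^L}\omega\le\frac{\log|G|}{(\log k)^2}\le\frac{t_*}{\log k}.
\]
Theorem \ref{thm:upper} now gives the upper bound. We also have $\rho\ge k^{L-1}/\omega\ge\sqrt k$, so Lemma \ref{lem:lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
For $G=F_k$ we have $G_R\cong F_{|R|}$. The ratio $|F_i|/|F_{i-1}|$ is the order of the normal closure of a free generator of $F_i$. The group $F_i$ embeds in $F_{i+1}$, with free generators mapped to free generators, so this ratio is non-decreasing in $i$. Hence $i^{-1}\log|F_i|$ is non-decreasing, and $t_*=\log|F_k|/\log k$.

The commutator $[s_1,\dots,s_L]$ is nontrivial in $F_L$, since otherwise every member of $\VV$ would have step less than $L$. To each set $I=\{a_1<\dots<a_L\}\subseteq[k]$ attach the central element $[s_{a_1},\dots,s_{a_L}]$ of $F_k$. In $G_I$ this element survives, while those attached to the other sets vanish. The $2^{\binom kL}$ subproducts of these elements are therefore distinct. This gives $\log|F_k|\gtrsim k^L$. The matching upper bound holds because $\gamma_i(F_k)/\gamma_{i+1}(F_k)$ is an abelian group of bounded exponent with at most $k^i$ generators.

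Theorem \ref{thm:general} now applies with $\omega\asymp(\log k)^2$. For $B(k,3)$, use the formula of Levi and van der Waerden \cite{LW} for its order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distance}]
Fix $\ep\in(0,1)$. At time $(1+\ep)t_*$ the walk is within $o(1)$ of uniform, and it has made at most $(1+2\ep)t_*$ jumps with probability $1-o(1)$. On the other hand, at most $(3k)^{(1-\ep)t_*}=o(|F_k|)$ elements have length at most $(1-\ep)t_*$.
\end{proof}

\begin{remark}\label{rem:l2}
In $F_k$, the subgroup $\langle s_1,\dots,s_{k-1}\rangle$ has index $|F_k|/|F_{k-1}|\ge|F_k|^{1/k}$. It contains $X_t$ with probability at least $e^{-t/k}$. By the Cauchy--Schwarz inequality, the density of $X_t$ has squared $\ell^2$ norm at least $e^{-2t/k}|F_k|^{1/k}$. So the $\ell^2$ mixing time is at least $(\frac12-o(1))\log|F_k|$.
\end{remark}

\section{Growth of Entropy}\label{sec:block}

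The goal of this section is Proposition \ref{prop:block}. Throughout, $\mu$ is $\lambda$-spread and $\lambda\ge\lambda_0$. For a probability measure $\nu$ on $G_R$, write
\[
\slack(R,\nu):=\kappa\,\KL(\nu\|\mu_R)+\lambda|R|-\KL(\nu\|\pi_R)\ \ge0 .
\]

\subsection{Definitions and Outline of Proof}

\begin{definition}\label{def:active}
Let $W$ be a random element of $G_R$, and let $x\in R'\subseteq R$. Let $N_x$ be the normal closure of $s_x$ in $G_{R'}$, and put
\[
H_x:=G_{R'}/[N_x,N_x],\qquad M_x:=N_x/[N_x,N_x].
\]
Let $W_x$ be the image of $W$ in $H_x$, and let $\varphi_x$ be the law of $W_x$. The label $x$ is \emph{active in $R'$} if
\[
\varphi_x(W_x)\ge e^{\lambda_0/2}\,(\varphi_x*\pi_{M_x})(W_x).
\]
\end{definition}

All of these objects depend on $R'$. Whether $x$ is active is a random event, determined by the image of $W$ in $G_{R'}$. Our first lemma says that small slack forces almost all labels to be active, even after any $\ell$ labels are deleted.

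\begin{lemma}\label{lem:active}
Suppose that $|R|\ge k/K^2$ and $\slack(R,\nu)\le\ell\log k$, and let $W$ have law $\nu$. For every $R'\subseteq R$ with $|R\setminus R'|\le\ell$, the expected number of labels $x\in R'$ that are not active in $R'$ is at most $3|R|/K$.
\end{lemma}

The second lemma says that a letter with an active label can be located inside a random word. Put $n:=\lceil K^2\rceil$.

\begin{lemma}\label{lem:locate}
In the setting of Definition \ref{def:active}, fix $\sigma\in\Sigma$. Let $g_0=\id,g_1,\dots,g_m$ be the values of the prefixes of a random word of length $m$ that is independent of $W$. Put $y_j:=g_js_x^\sigma g_j^{-1}\in M_x$. Then for each $j\in\{0,\dots,m\}$,
\[
\P\Big(x\text{ is active, and }\varphi_x(W_xy_jy_{j'}^{-1})\ge\varphi_x(W_x)\text{ for some }j'\text{ with }|j'-j|\ge Ln\Big)\le\frac2k .
\]
\end{lemma}

We deduce the proposition from these lemmas in Section \ref{sec:encoding}. Lemma \ref{lem:active} is proved in Section \ref{sec:active}, and Lemma \ref{lem:locate} in Sections \ref{sec:locate} and \ref{sec:forms}.

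\subsection{Proof of Proposition \ref{prop:block}}\label{sec:encoding}

Suppose for a contradiction that there are a set $R$ and a probability measure $\nu^+$ on $G_R$ with
\begin{equation}\label{eq:violation}
\KL(\nu^+\|\pi_R)>\kappa\,\KL(\nu^+\|\mu^+_R)+(\lambda-\theta)|R| .
\end{equation}
Then $R\ne\emptyset$, and $\nu^+$ is absolutely continuous with respect to $\mu_R^+$. Put $r:=|R|/k$. By \eqref{eq:params} and Lemma \ref{lem:size}(iii), $\lambda_0|R|/2\le\log|G_R|\le\omega|R|^L$. Hence
\begin{equation}\label{eq:r}
r\ge r^{L-1}\ge\frac1{2\omega K}\ge\frac1{K^2}.
\end{equation}

\mn
\textbf{Step 1: change of measure.} Let $U$ be the uniform law on words of length $\ell$, and let $\bar z$ denote the value of a word $z$ in $G_R$. Define
\[
Q(w,z):=\mu_R(w)\,U(z)\,\frac{\nu^+(w\bar z)}{\mu_R^+(w\bar z)}
\]
on the support of $\mu_R\otimes U$. This is a probability measure. If $(W,Z)$ has law $Q$, then $W\bar Z$ has law $\nu^+$. Let $\nu$ be the law of $W$, and put
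\[
\delta:=\KL(Q\|\nu\otimes U),\qquad \Delta:=\Ent(W\bar Z)-\Ent(W).
\]
Entropies of random variables in this proof are computed under $Q$. The chain rule gives
\[
\KL(\nu^+\|\mu_R^+)=\KL(Q\|\mu_R\otimes U)=\KL(\nu\|\mu_R)+\delta .
\]
Also $\KL(\nu^+\|\pi_R)=\KL(\nu\|\pi_R)-\Delta$. So \eqref{eq:violation} reads
\begin{equation}\label{eq:key}
\slack(R,\nu)+\kappa\delta+\Delta<\theta|R|=\ell r(\log k-30\log K).
\end{equation}
The pairs $(W,Z)$ and $(W\bar Z,Z)$ determine each other. Therefore
\begin{equation}\label{eq:gain}
\Delta=\Ent(Z\mid W)-\Ent(Z\mid W\bar Z)=\ell\log(k|\Sigma|)-\delta-\Ent(Z\mid W\bar Z).
\end{equation}
In particular $\Delta\ge-\delta$. Inserting this in \eqref{eq:key}, and using \eqref{eq:params} and \eqref{eq:r}, we get
\[
\slack(R,\nu)\le\ell\log k,\qquad \delta\le\frac{\ell r\log k}{\kappa-1}\le\frac{4r\log k}{K^5}\le\frac{r^2}{K^2}.
\]
Thus Lemma \ref{lem:active} applies to $\nu$. Moreover, by Pinsker's inequality,
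\begin{equation}\label{eq:pinsker}
\|Q-\nu\otimes U\|_{\TV}\le r/K .
\end{equation}
We will show that $\Delta\ge\theta|R|$, which contradicts \eqref{eq:key}. In view of \eqref{eq:gain}, we need a short description of $Z$ given $W\bar Z$.

\mn
\textbf{Step 2: estimating positions.} Call a position $i\in[\ell]$ a \emph{marker} if $b$ divides $i$, and \emph{free} otherwise. There are $m$ markers. Let $g_j\in G_R$ be the product of the values of the first $j$ marker letters of $Z$. A free position $i$ is preceded by $j(i):=\lfloor i/b\rfloor$ markers.

Let $i$ be a free position, carrying the letter $(x,\sigma)$. Let $R_i$ be the set of labels in $R$ that occur at no other free position. Suppose that $x\in R_i$. Apply Definition \ref{def:active} with the law $\nu$ and with $R'=R_i$, and put $y_j:=g_js_x^\sigma g_j^{-1}$. All other free letters are trivial in $H_x$, so the image of $W\bar Z$ in $H_x$ is $W_x\,y_{j(i)}\,g_m$. Define $\hat\jmath(i)$ to be the smallest $j'\in\{0,\dots,m\}$ that maximizes
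\[
\varphi_x\big(W\bar Z\,g_m^{-1}y_{j'}^{-1}\big)=\varphi_x\big(W_x\,y_{j(i)}\,y_{j'}^{-1}\big).
\]
The estimate $\hat\jmath(i)$ can be computed from $W\bar Z$, the elements $g_0,\dots,g_m$, the letter $(x,\sigma)$ and the set $R_i$. One does not need to know $i$.

A position $i$ is \emph{good} if it is free, its label lies in $R_i$, and $|\hat\jmath(i)-j(i)|<Ln$. It is \emph{bad} if its label lies in $R$ and it is not good.

We first count bad positions under $\nu\otimes U$. A marker is bad with probability $r$. A free position $i$ with label $x$ can be bad in three ways.
\begin{itemize}
\item We may have $x\in R\setminus R_i$. The label $x$ is independent of $R_i$, and $|R\setminus R_i|\le\ell$. So this has probability at most $\ell/k$.
\item The label $x$ may lie in $R_i$ without being active in $R_i$. Condition on $R_i$ and apply Lemma \ref{lem:active}. As $x$ is uniform and independent of $(W,R_i)$, this has probability at most $3r/K$.
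\item The label $x$ may be active in $R_i$, with $|\hat\jmath(i)-j(i)|\ge Ln$. Condition on all free letters and apply Lemma \ref{lem:locate}. This has probability at most $2/k$.
\end{itemize}
By \eqref{eq:params} and \eqref{eq:r}, the three bounds add up to at most $5r/K$. We now return to $Q$ by means of \eqref{eq:pinsker}, and obtain
\begin{gather}
\E_Q\#\{\text{bad positions}\}\le\ell r\Big(\frac1b+\frac6K\Big)\le\frac{2\ell r}{\log k},\label{eq:bad}\\
\big|\E_Q\#\{\text{positions with label in }R\}-\ell r\big|\le\frac{\ell r}K.\label{eq:inR}
\end{gather}

\mn
\textbf{Step 3: describing the word.} Consider the following three random objects.
\begin{itemize}
\item The vector $V_1$ is indexed by $[\ell]$. It records the letter at each bad position, and is blank elsewhere.
\item The vector $V_2$ is indexed by $R$. If a good position $i$ carries the letter $(x,\sigma)$, then coordinate $x$ records the triple $\big(\sigma,\ j(i)-\hat\jmath(i),\ i\bmod b\big)$. The other coordinates are blank. This is well defined because good positions have distinct labels. There are at most $4Lnb\le K^3$ possible triples.
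\item The list $V_3$ consists of the letters with label outside $R$, in their order of appearance.
\end{itemize}
These objects and $W\bar Z$ determine $Z$. Indeed, a marker letter is either recorded in $V_1$ or trivial in $G_R$, so $V_1$ determines $g_0,\dots,g_m$. The vectors $V_1$ and $V_2$ together determine which labels of $R$ occur at free positions. For each letter recorded in $V_2$ we can therefore compute $R_i$, then $\hat\jmath(i)$, then $j(i)$, and finally $i$. The positions that remain are filled from $V_3$.

By \eqref{eq:sparse}, \eqref{eq:bad} and \eqref{eq:inR},
\begin{align*}
\Ent(V_1)&\le\frac{2\ell r}{\log k}\log(ek\log k)\le4\ell r,\\
\Ent(V_2)&\le2\ell r\log\frac{ekK^3}{2\ell}\le24\,\ell r\log K,\\
\Ent(V_3\mid V_1,V_2)&\le\big(\ell-\ell r(1-1/K)\big)\log(k|\Sigma|).
\end{align*}
In the last line we used that $V_1$ and $V_2$ determine the length of $V_3$. The sum of the three bounds is at least $\Ent(Z\mid W\bar Z)$. So \eqref{eq:gain} gives
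\[
\Delta\ge\ell r\Big(1-\frac1K\Big)\log k-\delta-4\ell r-24\,\ell r\log K\ge\ell r(\log k-30\log K).
\]
This contradicts \eqref{eq:key}, and proves Proposition \ref{prop:block}.\qed

\subsection{Proof of Lemma \ref{lem:active}}\label{sec:active}

Let $\nu'$ be the projection of $\nu$ to $G_{R'}$. Data processing gives $\KL(\nu'\|\mu_{R'})\le\KL(\nu\|\mu_R)$. By \eqref{eq:def} and Lemma \ref{lem:size}(ii),
\[
\KL(\nu\|\pi_R)-\KL(\nu'\|\pi_{R'})\le\log\frac{|G_R|}{|G_{R'}|}\le\ell\omega k^{L-1}.
\]
Hence
\begin{equation}\label{eq:slack}
\slack(R',\nu')\le\ell\log k+\ell\omega k^{L-1}\le2\ell\omega k^{L-1}.
\end{equation}

Let $J$ consist of the $\kappa$ smallest inactive labels of $R'$, or of all inactive labels if there are fewer than $\kappa$. It is a function of the image of $W$ in $G_{R'}$, and $\Ent(J)\le\kappa\log(k+1)$. Fix a set $A$ with $p_A:=\P(J=A)>0$, and let $\nu^A$ be $\nu'$ conditioned on $J=A$. We show that deleting the labels in $A$ removes little relative entropy from $\nu^A$.

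Let $x\in A$, and let $\varphi^A_x$ be the projection of $\nu^A$ to $H_x$. Then $\varphi_x^A\le\varphi_x/p_A$. As $x$ is inactive on the event $J=A$, we also have $\varphi_x<e^{\lambda_0/2}\,\varphi_x*\pi_{M_x}$ on the support of $\varphi_x^A$. By Lemma \ref{lem:def}(ii),
\[
\df_{M_x}(\varphi_x^A)\le\KL(\varphi_x^A\|\varphi_x*\pi_{M_x})\le\frac{\lambda_0}2+\log\frac1{p_A}.
\]
By \eqref{eq:def}, Lemma \ref{lem:size}(ii) and \eqref{eq:params}, it follows that
\[
\df_{N_x}(\nu^A)=\df_{[N_x,N_x]}(\nu^A)+\df_{M_x}(\varphi_x^A)\le\frac{3\lambda_0}4+\log\frac1{p_A}.
\]
The kernel of $G_{R'}\to G_{R'\setminus A}$ is $\prod_{x\in A}N_x$. We apply Lemma \ref{lem:def}(i) to this product, and then Definition \ref{def:spread} to the set $R'\setminus A$:
\begin{align*}
\KL(\nu^A\|\pi_{R'})&\le\KL\big(\nu^A_{R'\setminus A}\|\pi_{R'\setminus A}\big)+|A|\Big(\frac{3\lambda_0}4+\log\frac1{p_A}\Big)\\
&\le\kappa\,\KL(\nu^A\|\mu_{R'})+\lambda|R'|-\frac{\lambda_0}4|A|+\kappa\log\frac1{p_A}.
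\end{align*}
The second line also uses data processing and the bounds $\lambda\ge\lambda_0$ and $|A|\le\kappa$. Averaging over $A$ with \eqref{eq:partition} gives
\[
\frac{\lambda_0}4\,\E|J|\le\slack(R',\nu')+2\kappa\,\Ent(J).
\]
By \eqref{eq:params}, \eqref{eq:slack} and the bound $\lambda_0\ge k/K$,
\[
\P(|J|=\kappa)\le\frac{\E|J|}\kappa\le\frac{8\ell\omega k^{L-1}}{\kappa\lambda_0}+\frac{8\kappa\log(k+1)}{\lambda_0}\le\frac{16\omega}{K^4}+\frac{16\log(k+1)}{K^2}\le\frac1K .
\]
The expected number of inactive labels is therefore at most $\kappa+|R|/K$. Since $\kappa\le2k/K^3\le2|R|/K$, the lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:locate}}\label{sec:locate}

The proof uses a count of multilinear forms, which we state first. The \emph{exponent vector} of a word with letters $(a_i,\sigma_i)$ is $\sum_i\sigma_i\mathbf e_{a_i}\in\ZZ_q^k$, where $\mathbf e_1,\dots,\mathbf e_k$ is the standard basis. Let $v$ be the difference of the exponent vectors of two independent random words of length $n$, and let $v_1,v_2,\dots$ be independent copies of $v$. Write $e_q(u):=e^{2\pi\mathrm iu/q}$. For a $d$-linear form $T:(\ZZ_q^k)^d\to\ZZ_q$, define
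\[
\bias(T):=\E\,e_q\big(T(v_1,\dots,v_d)\big).
\]
Since $v_d$ is a difference of two independent vectors with the same law, $\bias(T)\in[0,1]$.

\begin{lemma}\label{lem:forms}
The number of $(L-1)$-linear forms $T$ with $\bias(T)\ge e^{-\omega}$ is at most $e^{\lambda_0/8}$.
\end{lemma}

We now prove Lemma \ref{lem:locate}, dropping the subscript $x$ from $H_x$, $M_x$ and $\varphi_x$. Fix $j'$ with $|j'-j|\ge Ln$, and put $u:=y_jy_{j'}^{-1}$. This is a random element of the abelian group $M$, independent of $W$. There are at most $k$ choices of $j'$, so it suffices to show that
\begin{equation}\label{eq:pair}
\P\big(x\text{ is active and }\varphi(W_xu)\ge\varphi(W_x)\big)\le2k^{-2}.
\end{equation}

\mn
\textbf{Step 1: few characters detect $u$.} Let $\mathcal X$ be the set of characters $\chi$ of $M$ with $|\E\chi(u)|>k^{-2}$. We claim that
\begin{equation}\label{eq:characters}
|\mathcal X|\le e^{\lambda_0/4}.
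\end{equation}

Write $M$ additively, as a $\ZZ H$-module under conjugation. It is generated by $y:=s_x^\sigma$. Let $\mathfrak a$ be the augmentation ideal of $\ZZ H$, and put $d:=L-1$. The submodules $\mathfrak a^iM$ are the groups $N_i$ of Lemma \ref{lem:size} for $N=M$. Thus $\mathfrak a^{d+1}M=0$ and $\log|M/\mathfrak a^dM|\le\omega k^{L-2}$. Moreover, $\mathfrak a^dM$ has exponent dividing $q$ and is generated by the elements $(s_{a_1}-1)\cdots(s_{a_d}-1)y$. For a character $\chi$ we may therefore define a $d$-linear form $T_\chi$ by
\[
e_q\big(T_\chi(\mathbf e_{a_1},\dots,\mathbf e_{a_d})\big)=\chi\big((s_{a_1}-1)\cdots(s_{a_d}-1)y\big).
\]
The form $T_\chi$ determines $\chi$ on $\mathfrak a^dM$. By \eqref{eq:params}, each form arises from at most $e^{\lambda_0/8}$ characters.

Let $j_1<j_2$ be the indices $j,j'$ in increasing order, so that $u=\pm(g_{j_2}-g_{j_1})y$. Write $g_{j_2}=g_{j_2-dn}h_1\cdots h_d$. Here $h_1,\dots,h_d$ are the values of independent random words of length $n$. Since $j_1\le j_2-dn$, they are independent of $(g_{j_1},g_{j_2-dn})$. Hence
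\[
|\E\chi(u)|\le\max_{g\in H}|\E\chi(gh_1\cdots h_dy)|.
\]
Let $h_1',\dots,h_d'$ be independent copies of $h_1,\dots,h_d$. Apply the Cauchy--Schwarz inequality once in each of the $d$ variables. This is the usual box norm inequality, and it gives
\[
|\E\chi(gh_1\cdots h_dy)|^{2^d}\le\E\chi\big(g(h_1-h_1')\cdots(h_d-h_d')y\big).
\]
If $h$ is the value of a word with letters $(a_i,\sigma_i)$, then $h-1\equiv\sum_i\sigma_i(s_{a_i}-1)$ modulo $\mathfrak a^2$. Since $\mathfrak a^{d+1}M=0$, the element $g$ acts trivially on $\mathfrak a^dM$, and the right side above equals $\bias(T_\chi)$. So every $\chi\in\mathcal X$ has $\bias(T_\chi)\ge k^{-2^L}\ge e^{-\omega}$. Now \eqref{eq:characters} follows from Lemma \ref{lem:forms}.

\mn
\textbf{Step 2: Fourier expansion on cosets of $M$.} Let $B$ be the set of $w\in H$ with $\varphi(w)\ge e^{\lambda_0/2}(\varphi*\pi_M)(w)$, and put $f:=\sqrt\varphi\,\mathbf 1_B$. By Markov's inequality, $f$ is nonzero at no more than $e^{-\lambda_0/2}|M|$ points of each coset of $M$.

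If $w\in B$ and $\varphi(wu)\ge\varphi(w)$, then $wu\in B$ and $\varphi(w)\le f(w)f(wu)$. So the probability in \eqref{eq:pair} is at most $\E\sum_{w\in H}f(w)f(wu)$.

Fix a coset $w_0M$. For $z\in M$ put $F(z):=f(w_0z)$, and let $\widehat F(\chi):=\sum_zF(z)\overline{\chi(z)}$. The bound on the support of $F$ and the Cauchy--Schwarz inequality give
\[
|\widehat F(\chi)|^2\le e^{-\lambda_0/2}|M|\sum_zF(z)^2 .
\]
We use this for $\chi\in\mathcal X$, and Parseval's identity for the other characters:
\[
\E\sum_{z\in M}F(z)F(zu)=\frac1{|M|}\sum_\chi|\widehat F(\chi)|^2\,\E\chi(u)\le\big(k^{-2}+|\mathcal X|e^{-\lambda_0/2}\big)\sum_{z\in M}F(z)^2 .
\]
Sum over the cosets, and use $\sum_wf(w)^2\le1$ and \eqref{eq:characters}. The result is at most $k^{-2}+e^{-\lambda_0/4}\le2k^{-2}$. This proves \eqref{eq:pair}.\qed

\subsection{Proof of Lemma \ref{lem:forms}}\label{sec:forms}

Put $\eta:=e^{-2\omega}$ and $\beta:=\omega^3k/K^2$. Let $\BB_d$ be the set of $d$-linear forms with bias at least $2^d\eta$. We will show by induction on $d\ge1$ that
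\begin{equation}\label{eq:forms}
|\BB_d|\le\exp\big((3k\log_2q)^{d-1}\beta\big).
\end{equation}
This suffices. Indeed, $2^{L-1}\eta\le e^{-\omega}$ and $(3\log_2q)^{L-2}\le q^{2L}\le\omega^2$. So for $d=L-1$ the exponent in \eqref{eq:forms} is at most $\omega^5k^{L-1}/K^2\le\lambda_0/8$.

\mn
\textbf{Linear forms.} Identify a linear form with its coefficient vector $c\in\ZZ_q^k$. Let $w$ be the Hamming distance from $c$ to the nearest constant vector. Let $\xi:=\sigma c_a$ for a uniform letter $(a,\sigma)$, and let $\xi'$ be an independent copy of $\xi$. Considering only the case where both signs are positive, we see that $\P(\xi\ne\xi')\ge w/(4k)$. Since $1-\cos(2\pi/q)\ge8/q^2$,
\[
\bias(c)=\Big(\E\cos\frac{2\pi(\xi-\xi')}q\Big)^n\le\exp\Big(-\frac{2nw}{q^2k}\Big).
\]
Let $\mathcal C$ be the set of linear forms with bias at least $\eta$. Each of them has $w\le w_0:=\omega^2k/K^2$, so $|\mathcal C|\le q(kq)^{w_0}$. As $\log(kq)\le2\log k\le\omega/2$, we get
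\begin{equation}\label{eq:linear}
\log(|\mathcal C|/\eta)\le\log q+2\omega+\omega w_0/2\le\beta .
\end{equation}
In particular \eqref{eq:forms} holds for $d=1$.

\mn
\textbf{Subgroups that often contain $v$.} Let $V$ be a subgroup of $\ZZ_q^k$ with $\P(v\in V)\ge2\eta$. This probability is the average bias of the linear forms that vanish on $V$. So at least a fraction $\eta$ of these forms lie in $\mathcal C$. The number of such forms is the index of $V$. By \eqref{eq:linear},
\begin{equation}\label{eq:index}
[\ZZ_q^k:V]\le e^\beta .
\end{equation}

\mn
\textbf{Induction step.} Let $d\ge2$ and $T\in\BB_d$. The bias of $T$ is the expected bias of the $(d-1)$-linear form $T(v,\cdot)$. Hence
\[
\P\big(T(v,\cdot)\in\BB_{d-1}\big)\ge2^{d-1}\eta\ge2\eta .
\]
Let $V$ be the subgroup generated by those possible values $v'$ of $v$ for which $T(v',\cdot)\in\BB_{d-1}$. It satisfies \eqref{eq:index}. Adding a generator from outside a subgroup at least doubles its order. So $V$ is generated by a list of $\lfloor k\log_2q\rfloor$ such values $v'$, with repetitions allowed.

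We specify $T$ in two stages. First we give this list, together with the form $T(v',\cdot)\in\BB_{d-1}$ for each of its entries. The vector $v$ has at most $(2k)^{2n}\le e^\beta$ possible values, so there are at most $(e^\beta|\BB_{d-1}|)^{k\log_2q}$ choices. These data determine $T$ whenever its first argument lies in $V$. Two forms with the same data differ by a homomorphism from $\ZZ_q^k/V$ to the group of $(d-1)$-linear forms, which is isomorphic to $\ZZ_q^{k^{d-1}}$. By \eqref{eq:index} there are at most $e^{\beta k^{d-1}}$ such homomorphisms. Thus
\[
|\BB_d|\le\big(e^\beta|\BB_{d-1}|\big)^{k\log_2q}\,e^{\beta k^{d-1}},
\]
and \eqref{eq:forms} follows from the induction hypothesis.\qed

\section{From Entropy to Total Variation}\label{sec:finish}

It remains to prove Proposition \ref{prop:finish}. Put
\[
p:=\lceil k/\omega^6\rceil,\qquad \zeta:=\exp\big(-k/(10\omega^4)\big).
\]
In this section $Y$ ranges over the subsets of $[k]$ of size $p$. Their number is at most $k^p\le\exp(k/\omega^5)$. Define
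\[
C_Y:=\gamma_L\big(\langle s_a:a\notin Y\rangle\big).
\]
This is a central subgroup of $G$. It is generated by the commutators $[s_{a_1},\dots,s_{a_L}]$ with no label in $Y$.

\subsection{Mixing on Small Quotients}\label{sec:quotients}

\begin{lemma}\label{lem:row}
Let $H$ be a quotient of $G$, let $N$ be the normal closure of $s_x$ in $H$, and let $\psi_t$ be the law of $X_t$ in $H$. Then
\[
\|\psi_t-\psi_t*\pi_N\|_{\TV}\le\sqrt{|N|}\,\exp\Big(-\frac t{4k\omega^3}\Big).
\]
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be two copies of the walk on $H$. They share the arrival times and signs of all labels other than $x$, and use independent ones for the label $x$. Given the shared data, $X_t$ and $X_t'$ are independent with a common law $\Psi$, which is supported on one coset of $N$. By convexity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:collision}
4\|\psi_t-\psi_t*\pi_N\|_{\TV}^2\le4\,\E\|\Psi-\Psi*\pi_N\|_{\TV}^2\le|N|\,\P(X_t=X_t')-1 .
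\end{equation}

The pair $(X,X')$ is a walk on the subgroup $\Gamma\le H\times H$ generated by $(s_x,\id)$, $(\id,s_x)$ and the pairs $(s_a,s_a)$ with $a\ne x$. Each generator is applied at rate $1/k$. The group $\Gamma$ acts on $N$ on the right by $z\cdot(h,h'):=h^{-1}zh'$. It contains the diagonal and $(\id,s_x)$, hence all of $\{\id\}\times N$. So the action is transitive.

Lemma \ref{lem:gap} therefore applies to the action of $\Gamma$ on the functions on $N$ with mean zero. By \eqref{eq:decay}, the semigroup of the chain $X_t^{-1}X_t'$ has norm at most $e^{-t/(2k\omega^3)}$ on these functions. Hence
\[
\P(X_t=X_t')\le|N|^{-1}+e^{-t/(2k\omega^3)}.
\]
Insert this in \eqref{eq:collision}.
\end{proof}

\begin{lemma}\label{lem:quotient}
For every $Y$ and every $t\ge k^L/(2\omega)$, the law of $X_t$ in $G/C_Y$ is within total variation distance $\zeta$ of uniform.
\end{lemma}

\begin{proof}
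Relabel so that $Y=[p]$. For $0\le x\le k$, let $H^{(x)}$ be the quotient of $G/C_Y$ by the normal closure of $\{s_a:a>x\}$. The kernel $N$ of $H^{(x)}\to H^{(x-1)}$ is the normal closure of $s_x$. We claim that
\[
\log|N|\le\omega pk^{L-2}\le2k^{L-1}/\omega^5 .
\]
For $x\le p$ this follows from Lemma \ref{lem:size}(ii) with $R=[x]$. For $x>p$ we use Lemma \ref{lem:size}(i). The layers $N_i/N_{i+1}$ with $i\le L-2$ need at most $Lk^{L-2}$ generators in total. A generator $[s_x,s_{a_1},\dots,s_{a_{L-1}}]$ of the last layer is trivial unless some $a_i$ lies in $Y$, so this layer needs at most $Lpk^{L-2}$ generators. The claim follows, since $2L\log q\le\omega$.

By Lemma \ref{lem:row} and the triangle inequality, the distance to uniform in $H^{(x)}$ exceeds that in $H^{(x-1)}$ by at most $\sqrt{|N|}\,e^{-t/(4k\omega^3)}$. The group $H^{(0)}$ is trivial and $H^{(k)}=G/C_Y$. So the distance in $G/C_Y$ is at most
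\[
k\exp\Big(\frac{k^{L-1}}{\omega^5}-\frac{k^{L-1}}{8\omega^4}\Big)\le\zeta .\qedhere
\]
\end{proof}

\subsection{The Remaining Representations}

\begin{lemma}\label{lem:large}
Suppose that an irreducible unitary representation of $G$ is nontrivial on $C_Y$ for every $Y$. Then each of its vectors $\xi$ satisfies
\[
\frac1k\sum_{a\in[k]}\|s_a\xi-\xi\|^2\ge\omega^{-10}\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Every commutator of $L$ generators is central, so it acts by a scalar. Call $I\subseteq[k]$ a \emph{witness} if it is the set of labels of such a commutator that acts by a scalar other than $1$. By hypothesis, every set of at most $p$ labels is disjoint from some witness. Witnesses have at most $L$ elements, so we can greedily choose at least $p/L$ pairwise disjoint ones.

If $I$ is a witness, the group $\langle s_a:a\in I\rangle$ has no nonzero invariant vector. Lemma \ref{lem:gap} then gives $\sum_{a\in I}\|s_a\xi-\xi\|^2\ge\omega^{-3}\|\xi\|^2$. Sum over the disjoint witnesses, and use $p/L\ge k/\omega^7$.
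\end{proof}

\subsection{Proof of Proposition \ref{prop:finish}}

All norms in this proof are taken with respect to $\pi_G$. Let $f$ be the density of $X_{t_1}$, and let $E_Y$ be the operator that averages over cosets of $C_Y$. By Lemma \ref{lem:quotient}, $\|E_Yf-1\|_1\le2\zeta$. We truncate $f$ by setting
\[
B:=\{f>e^{2k\lambda_0}\}\cup\bigcup_Y\{E_Yf>2\},\qquad h:=f\,\mathbf 1_{G\setminus B}.
\]
The first set in the union has $\pi_G$-measure at most $e^{-2k\lambda_0}$, so \eqref{eq:smallsets} applies to it. The set $\{E_Yf>2\}$ is a union of cosets of $C_Y$, and on it $E_Yf\le2(E_Yf-1)$. So it contains $X_{t_1}$ with probability at most $2\zeta$. Hence
\[
\|f-h\|_1=\P(X_{t_1}\in B)\le2e^{-k}+2k^p\zeta\le4k^p\zeta .
\]
By construction $\|h\|_2^2\le e^{2k\lambda_0}$ and $0\le E_Yh\le2$. The latter bound gives
\[
\|E_Yh-1\|_2^2\le\|E_Yh-1\|_1\le6k^p\zeta .
\]

Decompose $h-1$ into isotypic components for the right regular representation. Let $h_1$ be the sum of the components whose irreducible representation is trivial on at least one $C_Y$, and let $h_2$ be the sum of the others. The operator $E_Y$ is the orthogonal projection onto the components that are trivial on $C_Y$. Therefore
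\[
\|h_1\|_2^2\le\sum_Y\|E_Yh-1\|_2^2\le6k^{2p}\zeta .
\]
The constant functions contribute only to $h_1$, so $\|h_2\|_2\le\|h\|_2$.

Put $\tau:=k^L/(2\omega)$, and let $P_\tau$ be the operator that evolves a density for time $\tau$. It is an average of right translations. Thus it fixes constants, preserves each isotypic component, and contracts both norms. By \eqref{eq:decay} and Lemma \ref{lem:large},
\[
\|P_\tau h_2\|_2^2\le\exp\Big(2k\lambda_0-\frac{\tau}{\omega^{10}}\Big)=\exp\Big(\frac{2k^L}{\omega^{12}}-\frac{k^L}{2\omega^{11}}\Big)\le e^{-k}.
\]
Putting the three estimates together,
\begin{align*}
2d_{\TV}(t_1+\tau)=\|P_\tau f-1\|_1&\le\|f-h\|_1+\|h_1\|_2+\|P_\tau h_2\|_2\\
&\le4k^p\zeta+k^p\sqrt{6\zeta}+e^{-k/2}.
\end{align*}
Since $k^p\le\exp(k/\omega^5)$, this is at most $\exp(-k/(30\omega^4))\le e^{-\sqrt k}$. This proves Proposition \ref{prop:finish}, and completes the proof of Theorem \ref{thm:upper}.\qed

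\begin{thebibliography}{99}

\bibitem{AG} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.} 4 (1976), 925--939.

\bibitem{BLPS} N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly. Random walks on the random graph. \emph{Ann. Probab.} 46 (2018), 456--490.

\bibitem{DH} P.~Diaconis and R.~Hough. Random walk on unipotent matrix groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021), 587--625.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Moderate growth and random walk on finite groups. \emph{Geom. Funct. Anal.} 4 (1994), 1--36.

\bibitem{EJK} M.~Ershov, A.~Jaikin-Zapirain and M.~Kassabov. Property (T) for groups graded by root systems. \emph{Mem. Amer. Math. Soc.} 249 (2017).

\bibitem{HH} J.~Hermon and X.~Huang. Cutoff for random Cayley graphs of nilpotent groups. arXiv:2403.12355, 2024.

\bibitem{HHS} J.~Hermon, X.~Huang and J.~Salez. Cutoff for random walks on nilpotent groups. arXiv:2610.35561, 2026.

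\bibitem{HOT} J.~Hermon and S.~Olesker-Taylor. Cutoff for random walks on upper triangular matrices. arXiv:1911.02974, 2019.

\bibitem{KLP} T.~Kaufman, S.~Lovett and E.~Porat. Weight distribution and list-decoding size of Reed--Muller codes. \emph{IEEE Trans. Inform. Theory} 58 (2012), 2689--2696.

\bibitem{LW} F.~Levi and B.~L.~van der Waerden. \"Uber eine besondere Klasse von Gruppen. \emph{Abh. Math. Sem. Univ. Hamburg} 9 (1933), 154--158.

\bibitem{Salez} J.~Salez. Cutoff for non-negatively curved Markov chains. \emph{J. Eur. Math. Soc.} 26 (2024), 4375--4392.

\bibitem{SC} L.~Saloff-Coste. Random walks on finite groups. In \emph{Probability on Discrete Structures}, Encyclopaedia Math. Sci. 110, Springer, 2004, 263--346.

\bibitem{Stong} R.~Stong. Eigenvalues of the natural random walk on the Burnside group $B(3,n)$. \emph{Ann. Probab.} 23 (1995), 1950--1960.

\bibitem{Varju} P.~P.~Varj\'u. Random walks in compact groups. \emph{Doc. Math.} 18 (2013), 1137--1175.

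\bibitem{Zhu} H.~Zhu. Cutoff for random Cayley graphs of finite groups. arXiv:2610.41347, 2026.

\end{thebibliography}

\end{document}
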